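\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large Tetraquark content of the broad light scalars:\\[4pt] bounds on weights and mixing to all orders}

\vspace{1cm}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{2cm}

\begin{abstract}
The mixing of tetraquarks and quarkonia in $f_0(500)$ and $K_0^*(700)$ is bounded at the resonance poles, to all orders in mesonic loops and for any number of fields. The bounds follow from analyticity, unitarity and the soft-pion theorem, with scattering data as numerical input. A canonically normalized field whose form factor has an Adler zero has a weight of at most $6\%$ in $f_0(500)$ and $2\%$ in $K_0^*(700)$. This applies to the $[u,d][\bar u,\bar d]$ field and to the glueball, and to every tetraquark field if the Goldstone bosons have no tetraquark admixture. For a general admixture, the mixing angle of each scalar is confined to an explicit interval around that of the pion or kaon. Tetraquark dominance with small mixing, found at tree level, therefore does not carry over to these two poles.
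\end{abstract}
\end{titlepage}

\section{Introduction}

The poles of the broad scalar mesons $\sigma\equiv f_0(500)$ and $\kappa\equiv K_0^*(700)$ are now known from dispersive analyses \cite{sigmapole,kappapole}, but their composition is still disputed; see \cite{review} for a review. In Jaffe's picture \cite{jaffe} they form a tetraquark nonet together with $a_0(980)$ and $f_0(980)$, the $\sigma$ being mainly $[u,d][\bar u,\bar d]$.

Such a nonet must mix with the scalar quarkonia. Giacosa \cite{source,tqmix} related the mixing to decay widths in a chiral model and found a quarkonium fraction $\sin^2\theta<10\%$ for $a_0(980)$, and a similar one for the $\kappa$. He left the isoscalar angles open and argued that loops do not alter the picture. Later work added instanton-induced mixing \cite{thooft}. In the generalized linear sigma model the $\kappa$ is $92\%$ four-quark, and the $[u,d][\bar u,\bar d]$ component of the $\sigma$ is $24\%$ \cite{fjs}, or $19\%$ in a recent analysis with glueballs \cite{glsm}. In \cite{lakaschus} the four-quark field dominates the $\sigma$.

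These determinations have three limitations. (a) They are eigenvectors of tree-level mass matrices, although both widths exceed $0.5$ GeV. (b) They depend on the fields and interactions retained. (c) The known model-independent methods do not replace them. Weinberg's criterion \cite{weinberg} needs a state close to threshold, compositeness relations for resonances \cite{guo} do not distinguish one bare field from another, and the weight of a bare field is not determined by the scattering amplitude \cite{nagahiro}.

We show that the amplitude, combined with chiral symmetry, nevertheless \emph{bounds} this weight. No loop expansion is made, which removes (a). No potential is chosen and any number of fields is allowed, which removes (b) and gives access to the isoscalar sector with its glueball. The bounds involve only measured phases and pole parameters, which answers (c). For $\sigma$ and $\kappa$ the outcome reverses that of \cite{source}: it is the tetraquark weight which lies below $10\%$.

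In Section 2 we define the mixing at a pole and derive an inequality for form factors. In Section 3 we add chiral symmetry, obtain the bounds on weights and mixing angles, and discuss the narrow states. Section 4 contains the conclusions.

\section{Pole couplings in a dispersive approach}

Moussallam \cite{moussallam} expressed the coupling of an operator to the $\sigma$ through its form factor at the pole, and evaluated it for quark bilinears and gluonic operators. For a tetraquark field the form factor is unknown, so we bound it. The technique is that of Meiman and Okubo \cite{okubo}, with the elastic phase included as done by Caprini \cite{caprini}. It has been used to exclude zeros of the $K\pi$ form factors \cite{abbas} and to study form factors with second-sheet poles \cite{cgl}. The new step is to apply it to the whole vector of form factors of the mixing fields, and to compare this vector at the pole and at the soft-pion point.

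We consider the $\pi P$ s-wave in the isospin limit, with $P=\pi$, $I=0$ or $P=K$, $I=1/2$, and set
\begin{equation}
s_\pm=(m_P\pm m_\pi)^2,\qquad \beta(s)=\frac{\sqrt{(s-s_+)(s-s_-)}}{s}.
\end{equation}
Let $\varphi_1,\dots,\varphi_n$ be scalar fields with these quantum numbers, shifted by their vacuum values. The field $\varphi_1$ is the quarkonium $\sqrt{1/2}(\bar uu+\bar dd)$ or $\bar su$. The others describe tetraquarks, $\bar ss$, glueballs and so on. Their propagator matrix is $D(s)=\int ds'\rho(s')/(s'-s)$. The form factors $f_i(s)=\langle\pi P|\varphi_i|0\rangle$, with isospin and symmetry factors included, form a column vector $f(s)$. We assume the standard properties of a local, time-reversal invariant theory with canonically normalized fields.

(i) The spectral matrix is real, symmetric and non-negative, and
\begin{equation}
\int ds\,\rho(s)=\mathbf 1,\qquad \rho(s)\geq\frac{\beta(s)}{16\pi^2}\,\re[f(s)f(s)^\dagger]\quad (s>s_+).
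\label{kl}
\end{equation}
The first relation is the normalization of the mass distribution used in \cite{source,lupo}. The second is a matrix inequality, stating that the $\pi P$ states are among the intermediate states.

(ii) The vector $f(s)=f(s^*)^*$ is analytic in the plane cut along $s\geq s_+$, continuous up to the cut, and polynomially bounded.

(iii) Scattering is elastic up to some $s_1>s_+$. On $(s_+,s_1)$ the inequality in (\ref{kl}) is then an equality, and Watson's theorem gives $f(s+i0)=e^{2i\delta(s)}f(s-i0)$. The phase shift $\delta$ is H\"older continuous, with $\delta(s_+)=0$.

\medskip
We first define the mixing. Write $e^{2i\delta}=1+2i\beta t$, with $t\simeq g^2/[16\pi(s_p-s)]$ near the second-sheet pole $s_p$. By (iii),
\begin{equation}
D(s+i0)=D(s-i0)+\frac{i\beta}{8\pi}\,(1+2i\beta t)\,f(s-i0)f(s-i0)^T .
\end{equation}
The right-hand side continues $D$ to the second sheet, and only $t$ is singular at $s_p$. Hence
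\begin{equation}
D^{II}(s)\simeq\frac{\gamma\gamma^T}{s_p-s},\qquad \gamma=\frac{i\beta(s_p)\,g}{8\pi}\,f(s_p),
\label{gamma}
\end{equation}
with $f$ taken on the first sheet. This is the matrix form of the relation in \cite{moussallam}. We call $|\gamma_i|^2$, the modulus of the field renormalization constant, the \emph{weight} of $\varphi_i$ in the resonance. The quarkonium fraction is
\begin{equation}
\sin^2\theta=|\gamma_1|^2/|\gamma|^2 .
\label{theta}
\end{equation}
At tree level $\gamma$ is the unit eigenvector of the mass matrix. Then $\theta$ is the angle of \cite{source}, and the tetraquark weight found there is $\cos^2\theta>0.9$. For a broad state $|\gamma|$ need not be 1, so we shall bound both the weights and the angle.

Next we remove the elastic cut. The variable $q=\sqrt{s_1-s}$ maps the plane cut along $s\geq s_1$ onto $\re q>0$. The two edges of the cut become the axis $q=iy$, with $s=s_1+y^2$. With $q_\pm=\sqrt{s_1-s_\pm}$, define
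\begin{equation}
\Omega(s)=\exp\left[\frac{2q}{\pi}\int_0^{q_+}\!dp\,\frac{\delta(s_1-p^2)}{q^2-p^2}\right],\qquad
W(q)=\frac{q\,(q+q_+)(q+q_-)}{(q+\sqrt{s_1})^2}.
\label{omega}
\end{equation}
The exponent of $\Omega$ equals $\pi^{-1}\int_{-q_+}^{q_+}dp\,\delta(s_1-p^2)/(q-p)$. It is the Cauchy integral of a H\"older function vanishing at the endpoints, so it is bounded and has continuous boundary values. The phase of $\Omega(s\pm i0)$ is $\pm\delta(s)$ on $(s_+,s_1)$, and $|\Omega|=1$ for $s>s_1$. By Watson's theorem $f/\Omega$ has no discontinuity below $s_1$, and is thus analytic for $\re q>0$. The function $W$ has no zeros there, and $|W(iy)|=|y|\,\beta(s)$.

For a complex unit vector $a$, the function
\begin{equation}
G_a(q)=\frac{\sqrt{W(q)}}{4\pi}\,\frac{a^\dagger f(s)}{\Omega(s)}
\end{equation}
is therefore analytic and polynomially bounded in the half-plane. The values of $f$ on the two edges of the cut are complex conjugate, and $|a^\dagger f|^2+|a^\dagger f^*|^2=2a^\dagger\re[ff^\dagger]a$. With $ds=2y\,dy$, Eq.~(\ref{kl}) gives
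\begin{equation}
\|G_a\|^2\equiv\int_{-\infty}^{\infty}dy\,|G_a(iy)|^2=\int_{s_1}^\infty ds\,\frac{\beta}{16\pi^2}\,a^\dagger\re[ff^\dagger]\,a\leq1 .
\label{norm}
\end{equation}
Apply Cauchy's formula to $G_a(q)/(1+\eta q)^m$, with $m$ large enough to drop the arc at infinity, and let $\eta\to0^+$. By (\ref{norm}) and dominated convergence,
\begin{equation}
G_a(q)=\frac1{2\pi}\int_{-\infty}^{\infty}dy\,\frac{G_a(iy)}{q-iy}.
\end{equation}
In terms of the scalar product belonging to the norm (\ref{norm}), this reads
\begin{equation}
a^\dagger v(s)=\langle e_q,G_a\rangle,\qquad
v(s)\equiv\sqrt{\frac{W(q)\,\re q}{4\pi}}\;\frac{f(s)}{\Omega(s)},\qquad
e_q(iy)\equiv\frac{\sqrt{\re q/\pi}}{q^*+iy}.
\label{v}
\end{equation}
The residue theorem gives $\langle e_q,e_{q'}\rangle=2\sqrt{\re q\,\re q'}/(q+q'^*)$. Thus $\|e_q\|=1$ and $|\langle e_q,e_{q'}\rangle|^2=1-d^2$, where
\begin{equation}
d(s,s')=\left|\frac{q-q'}{q+q'^*}\right| .
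\end{equation}
Orthogonal decomposition gives $e_q=c\,e_{q'}+e_\perp$ with $|c|\leq1$ and $\|e_\perp\|=d$. Inserting this in (\ref{v}) and using the Cauchy--Schwarz inequality, we obtain
\begin{equation}
|a^\dagger v(s)|\leq|a^\dagger v(s')|+d(s,s')
\label{key}
\end{equation}
for every unit vector $a$ and all $s,s'$ off the cut $[s_1,\infty)$.

Finally, Eqs.~(\ref{gamma}) and (\ref{v}) show that, up to an overall phase,
\begin{equation}
\gamma=\sqrt B\,v(s_p),\qquad B=\frac{|g|^2}{16\pi}\,\frac{|\beta(s_p)\,\Omega(s_p)|^2}{|W(q_p)|\,\re q_p},\qquad q_p=\sqrt{s_1-s_p}.
\label{B}
\end{equation}
The constant $B$ depends only on the scattering amplitude.

\section{Adding chiral symmetry: weights and mixing}

\subsection{Tetraquark weight of the broad scalars}

Chiral symmetry fixes $f$ at the point $s_0=m_P^2$, where the pion is soft. The soft-pion theorem \cite{soft} equates $\langle\pi^aP|\varphi_i|0\rangle$ with $\langle P|[Q_5^a,\varphi_i]|0\rangle/F_\pi$, up to a phase and to terms of order $m_\pi^2$. We write it as
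\begin{equation}
f(s_0)=\frac{\sqrt N}{F_\pi}\,(\zeta+r),\qquad N_{\pi\pi}=\frac32,\quad N_{\pi K}=\frac34 ,
\label{soft}
\end{equation}
where $\zeta$ is the commutator term and $r$ is the remainder. Only $SU_R(2)\times SU_L(2)$ is used, so there is no expansion in $m_s$. For the quarkonium, the commutator is its pseudoscalar partner $\tilde\varphi_1$, with isospin factor $\delta^{ab}$ or $\tau^a/2$. Summing the squares of these factors, with $1/2$ for identical pions, gives the quoted $N$ and $\zeta_1=\langle P|\tilde\varphi_1|0\rangle$.

The tetraquarks built from the scalar and pseudoscalar diquarks of \cite{tqmix} lie in $(3,\bar3)\oplus(\bar3,3)$ and $(8\oplus1,1)\oplus(1,8\oplus1)$. Under $SU_R(2)\times SU_L(2)$, each of their isoscalar or kaonic components either is a singlet or transforms like the quarkonium. There are thus two cases.

(a) For a singlet, $\zeta_i=0$ whatever the composition of the pion. This covers $[u,d][\bar u,\bar d]$, since both $[u,d]_R$ and $[u,d]_L$ are invariant. It also covers $\bar ss$ and the glueball.

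(b) Otherwise $\zeta_i=\langle P|\tilde\varphi_i|0\rangle$ is the amplitude of the partner field in the Goldstone boson. It vanishes for all tetraquarks if pion and kaon have no tetraquark admixture, as assumed in \cite{source}.

Let $\Pi$ be the orthogonal projector on any set of fields. Choosing $a$ along $\Pi v(s_p)$ in (\ref{key}) and using (\ref{B}), we find for any $s'$
\begin{equation}
|\Pi\gamma|\leq\sqrt B\,\bigl[\,d(s_p,s')+|\Pi v(s')|\,\bigr].
\label{general}
\end{equation}
If $\Pi\zeta=0$, the form factors $\Pi f$ have an Adler zero at $s_0$, up to the remainder $r$. For one field, or several, with a zero at a point $s_A$, we arrive at our first result:
\begin{equation}
|\Pi\gamma|^2\leq B\,d(s_p,s_A)^2 .
\label{res1}
\end{equation}

Little information on the phase is needed to evaluate it. Integration by parts in (\ref{omega}) gives
\begin{equation}
\ln|\Omega(s)|=\frac1\pi\int_{s_+}^{s_1}d\delta(s')\,\ln\left|\frac{q+p}{q-p}\right|,\qquad p=\sqrt{s_1-s'} .
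\label{parts}
\end{equation}
Since $|q|^2+p^2\geq2p|q|$, the ratio in the logarithm is largest at $p=|q|$. For a non-decreasing phase with $\delta(s_1)\leq\delta_1$, it follows that
\begin{equation}
|\Omega(s_p)|^2\leq C^{\,2\delta_1/\pi},\qquad C=\frac{|q_p|+\re q_p}{|\im q_p|}.
\label{omp}
\end{equation}
In the next subsection we also need $\Omega(s_0)$. Put $q_0=\sqrt{s_1-s_0}$, so that $s'-s_0=q_0^2-p^2$. If $0\leq\delta(s)\leq\lambda\,(s-s_0)$, Eq.~(\ref{omega}) gives
\begin{equation}
1\leq\Omega(s_0)\leq\exp(2\lambda q_0q_+/\pi).
\label{om0}
\end{equation}
At this point Eqs.~(\ref{v}) and (\ref{soft}) read
\begin{equation}
v(s_0)=\frac{\zeta+r}{\ell\,\Omega(s_0)},\qquad \ell=F_\pi\sqrt{\frac{4\pi}{Nq_0W(q_0)}} .
\label{ell}
\end{equation}

We take $m_\pi=0.140$ GeV, $m_K=0.496$ GeV, $F_\pi=0.0924$ GeV and the central pole parameters of \cite{sigmapole,kappapole}:
\begin{eqnarray}
\sigma:&&\sqrt{s_p}=(0.457-0.279\,i)\text{ GeV},\quad |g|=3.59\text{ GeV},\quad|\beta(s_p)|^2=0.908,\nonumber\\
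\kappa:&&\sqrt{s_p}=(0.648-0.280\,i)\text{ GeV},\quad |g|=3.81\text{ GeV},\quad|\beta(s_p)|^2=0.625.\nonumber
\end{eqnarray}
Their errors, of a few percent, are not propagated. The $\pi\pi$ phase rises monotonically through about $40^\circ$ at $0.5$ GeV and $50^\circ$ at $0.56$ GeV to $81^\circ$--$86^\circ$ at $0.8$ GeV \cite{moussallam,pipi}. The $\pi K$ phase rises through roughly $30^\circ$ at $0.8$ GeV to $45^\circ$--$50^\circ$ at $1$ GeV \cite{kappapole,pik}. The values of $\delta_1$ and $\lambda$ in Table 1 are upper envelopes of these curves.

\begin{table}[t]
\centering
\small
\begin{tabular}{l|cc|cc}
\hline
 & \multicolumn{2}{c|}{$\sigma$} & \multicolumn{2}{c}{$\kappa$}\\
$\sqrt{s_1}$ & $0.8$ & $4m_\pi$ & $1.0$ & $m_K+3m_\pi$\\ \hline
$\delta_1$ & $90^\circ$ & $60^\circ$ & $60^\circ$ & $60^\circ$\\
$\lambda$ & 3.5 & 3.5 & 1.75 & 1.75\\
$q_p$ & $0.734+0.174i$ & $0.498+0.256i$ & $0.840+0.216i$ & $0.746+0.243i$\\
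$q_0$ & 0.788 & 0.542 & 0.868 & 0.770\\
$q_+$ & 0.749 & 0.485 & 0.772 & 0.659\\ \hline
$|W(q_p)|\,\re q_p$ & 0.536 & 0.260 & 0.617 & 0.476\\
$C$ & 8.57 & 4.13 & 7.90 & 6.30\\
$B\leq$ & 3.73 & 2.31 & 1.17 & 1.30\\
$d(s_p,s_A)^2\leq$ & 0.0156 & 0.0637 & 0.0165 & 0.0265\\
$|\Pi\gamma|^2\leq$ & \textbf{0.06} & 0.15 & \textbf{0.02} & 0.035\\ \hline
$d(s_p,s_0)$ & 0.119 & 0.242 & 0.127 & 0.159\\
$\ell$ & 0.345 & 0.511 & 0.473 & 0.545\\
$\Omega(s_0)\leq$ & 3.73 & 1.80 & 2.11 & 1.77\\
$\varepsilon\leq$ & \textbf{0.153} & 0.223 & \textbf{0.127} & 0.153\\ \hline
\end{tabular}
\caption{Evaluation of the bounds (\ref{res1}) and (\ref{res2}), in GeV units, for $|s_A-s_0|\leq3m_\pi^2$.}
\end{table}

For each resonance the table has two choices of $s_1$. The first neglects multi-pion inelasticity below $0.8$ or $1$ GeV, as the dispersive analyses do. With the second, elasticity is exact.

The remainder $r$ displaces the Adler zero by an amount of order $m_\pi^2$, and we allow $|s_A-s_0|\leq3m_\pi^2$. In the $\pi\pi$ channel this includes the lowest-order shapes $s$ and $s+2m_\pi^2$ of the form factors of $\bar ss$ and of the energy-momentum trace \cite{dgl}, and the shape $s-2m_\pi^2$ of a derivative coupling. With $q_A=\sqrt{s_1-s_A}$, the distance $d$ increases with the convex function $q_A+|q_p|^2/q_A$, so its maximum lies at an endpoint of the interval. The result is
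\begin{equation}
|\Pi\gamma|^2\leq0.06\quad\text{for }f_0(500),\qquad|\Pi\gamma|^2\leq0.02\quad\text{for }K_0^*(700).
\label{num1}
\end{equation}

Three remarks complete this result. (a) The first bound holds for $[u,d][\bar u,\bar d]$ and for the glueball regardless of the structure of the pion. Neither the dominance assumed in \cite{source,lakaschus} nor the tree-level weights of $19$--$24\%$ in \cite{fjs,glsm} can hold at the physical pole. The second bound replaces the tetraquark weight of more than $0.9$ in \cite{source}, under the same assumption on the kaon.

(b) An actual zero is not required. We do not prove a bound on $r$, but its natural size is $m_\pi^2/m_\rho^2\simeq0.03$. If only $\Pi\zeta=0$ and $|r|\leq0.05$ are assumed, Eqs.~(\ref{general}), (\ref{om0}) and (\ref{ell}) give $|\Pi\gamma|^2\leq B\,[d(s_p,s_0)+0.05/\ell]^2$. This is at most $0.26$ for the $\sigma$ and $0.07$ for the $\kappa$.

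(c) Given $B$, Eq.~(\ref{res1}) is nearly the best consequence of (\ref{norm}). The function $G=\sqrt{q_A/\pi}\,(q-q_A)/(q+q_A)^2$ is real on the real axis, has unit norm and has the required zero. It gives the weight $Bd^2(1-d^2)$, which for the values in (\ref{num1}) is within $2\%$ of the bound.

\subsection{Mixing with quarkonia}

We now allow an arbitrary tetraquark admixture in the Goldstone bosons, and define
\begin{equation}
Z=|\zeta|^2,\qquad\cos\theta_P=|\zeta_1|/|\zeta| .
\end{equation}
For the fields listed above, $Z$ is the total weight of the pseudoscalar partners in $P$, equal to 1 at tree level, and $\cos^2\theta_P$ is the quarkonium fraction of $P$. Let $\Delta\in[0,\pi/2]$ be the angle between the compositions of the scalar and of the Goldstone boson, $\cos\Delta=|\gamma^\dagger\zeta|/(|\gamma||\zeta|)$.

If $\Delta\neq0$, take for $a$ the unit vector along the component of $\zeta$ orthogonal to $\gamma$. Then $|a^\dagger\zeta|=\sqrt Z\sin\Delta$, while $a^\dagger v(s_p)=0$ by (\ref{B}). Inequality (\ref{key}) with $s=s_0$ and $s'=s_p$ gives $|a^\dagger v(s_0)|\leq d(s_p,s_0)$. Inserting (\ref{ell}), we obtain our second result:
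\begin{equation}
\sqrt Z\,\sin\Delta\leq\varepsilon+|r|,\qquad\varepsilon\equiv\ell\,\Omega(s_0)\,d(s_p,s_0).
\label{res2}
\end{equation}
Table 1 gives $\varepsilon\leq0.153$ for the $\sigma$ and $\varepsilon\leq0.127$ for the $\kappa$. The residue $g$ does not enter.

The vectors $\gamma$ and $\zeta$ make angles $\pi/2-\theta$ and $\theta_P$ with the quarkonium axis. The triangle inequality for angles between complex lines then yields, for $\sqrt Z\geq\varepsilon+|r|$, the two-sided bound
\begin{equation}
\left|\frac\pi2-\theta-\theta_P\right|\leq\arcsin\frac{\varepsilon+|r|}{\sqrt Z}.
\label{lock}
\end{equation}
The quarkonium fraction of each broad scalar is thus tied to that of the corresponding Goldstone boson.

In the setting of \cite{source} one has $\theta_P=0$. With $|r|\leq0.05$,
\begin{equation}
\sin^2\theta\geq1-\frac{0.042}{Z}\quad\text{for }f_0(500),\qquad
\sin^2\theta\geq1-\frac{0.032}{Z}\quad\text{for }K_0^*(700).
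\label{num2}
\end{equation}
Even if loops reduce $Z$ from 1 to $1/4$, the two fractions exceed $83\%$ and $87\%$. A fraction below $10\%$ would require $Z<0.05$, so that the fields of the theory would account for less than $5\%$ of the pion or kaon. The first inequality bounds the sum of all four other components in the five-state isoscalar problem left open in \cite{source}.

A moderate $\theta_P$ does not restore tetraquark dominance. In \cite{fjs} the kaon is $14\%$ four-quark, so $\theta_P=22^\circ$. For $Z\geq1/4$, Eq.~(\ref{lock}) then gives $\sin^2\theta\geq\cos^2(43^\circ)>0.5$ for the $\kappa$. The tree-level fraction of $8\%$ found there could hold at the pole only if $Z<0.06$.

Both results extend to theories in which $\int\rho\,ds$ diverges. Normalize the fields at a scale $\Lambda$ by $\int ds\,\rho(s)(1+s/\Lambda^2)^{-k}=\mathbf1$. Since $|iy+\sqrt{s_1+\Lambda^2}|^2=s+\Lambda^2$, the derivation holds with
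\begin{equation}
W(q)\to W(q)\left(\frac{\Lambda}{q+\sqrt{s_1+\Lambda^2}}\right)^{2k},
\end{equation}
and subtractions in $D$ do not affect (\ref{gamma}). For $\Lambda=2$ GeV this multiplies $B$ and $\varepsilon^2$ by less than $2.5^k$. For a logarithmic divergence $k=1$ suffices, and the bounds (\ref{num1}) remain below $0.15$ and $0.05$.

\subsection{Narrow states}

A narrow tetraquark is compatible with these bounds. A resonance at $s_R<s_1$ adds a step $\pi$ to the phase. By (\ref{parts}) the step multiplies $\Omega(s_0)$ by $1/d(s_R,s_0)$, which cancels the small factor in $\varepsilon$. The bounds are strong for $\sigma$ and $\kappa$ because their poles lie near the soft-pion point while the measured phases show no such step.

For $a_0(980)$ and $f_0(980)$, which lie at the $\bar KK$ threshold, $d$ is not small and we obtain no useful all-orders bound. The soft-pion theorem does, however, bear on the tree-level estimate of \cite{source}. With non-derivative vertices, as used there, $f(s)=(\mathcal M^2-s)^{-1}g_0$, where $\mathcal M^2$ is the mass matrix and $g_0$ the vector of bare couplings. Setting $r=0$ in (\ref{soft}) and projecting on an eigenvector $\gamma$ of mass $M$ gives
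\begin{equation}
g=\frac{\sqrt N}{F_\pi}\,(M^2-m_P^2)\,\gamma^T\zeta .
\label{gt}
\end{equation}
This is a known Ward identity of linear sigma models \cite{ward}. For $a_0(980)\to\pi\eta$ without pseudoscalar tetraquarks, $N=1$ and $|\gamma^T\zeta|=\sin\theta\cos\phi$, where $\phi\simeq40^\circ$ is the $\eta$--$\eta'$ angle in the flavor basis. With $M=0.98$ GeV, $m_\eta=0.548$ GeV and decay momentum $p=0.317$ GeV,
\begin{equation}
\Gamma_{\pi\eta}=\frac{p\,g^2}{8\pi M^2}\simeq0.39\,\sin^2\theta\ \text{GeV}.
\end{equation}
A partial width of $50$--$100$ MeV then gives $\sin^2\theta=13$--$25\%$. The value below $10\%$ in \cite{source} comes from a Lagrangian in which the pseudoscalar diquarks are dropped and (\ref{gt}) is not imposed. Unlike the preceding bounds, this comparison holds only at tree level.

\section{Conclusions}

We have treated tetraquark--quarkonium mixing and finite widths together, without choosing a potential or expanding in loops. Two inequalities follow from assumptions (i)--(iii) and the soft-pion theorem. (a) A field with an Adler zero has a weight of at most $Bd^2$, Eq.~(\ref{res1}), which is $6\%$ for $f_0(500)$ and $2\%$ for $K_0^*(700)$. (b) The mixing angle of each of these resonances is tied to that of the pion or kaon, Eq.~(\ref{lock}). The numerical values rely on the scattering input and on the stated allowance for corrections of order $m_\pi^2$. The second bound also contains $Z$, which we do not determine; the first does not.

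These results do not make $\sigma$ and $\kappa$ ordinary $\bar qq$ mesons in the large-$N_c$ sense. They concern the overlaps of the poles with normalized fields, and they agree with a picture in which the poles arise from the rescattering of Goldstone bosons. A Bethe--Salpeter study attributes the low $\sigma$ mass mainly to its $\pi\pi$ component \cite{santowsky}, and a recent lattice study finds no apparent role for a tetraquark operator in the $K\pi$ channel \cite{hanlon}.

An all-orders statement on $a_0(980)$ and $f_0(980)$ remains open. It would need a coupled-channel version of Section 2 which includes the $\bar KK$ states.

\end{document}
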